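\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\addN}{\mathrm{add}(\mathcal N)}
\newcommand{\covN}{\mathrm{cov}(\mathcal N)}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Small growths of $\omega$ and Luzin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Borodulin-Nadzieja and
Inamdar: if $\addN=\nonM$, then there is a non-separable growth of $\omega$
which supports a measure, has countable $\pi$-character, and is scatteredly-
and linearly-fibered, so that it has no continuous map onto
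$[0,1]^{\omega_1}$. The proof uses neither slaloms nor forcing, and it needs
only the weaker assumption $\addN=\covN$. It rests on Luzin's theorem for
fewer than $\addN$ sets at once.
\end{abstract}

\maketitle

\section{Introduction}

Suslin's problem leads to the question of how small a non-separable compact
ccc space can be. Todor\v{c}evi\'c \cite[Theorem 8.4]{To} found in
$\mathsf{ZFC}$ such a space which has countable $\pi$-character and no
continuous map onto $[0,1]^{\omega_1}$. If the space is required to support a
measure, then its existence depends on the axioms. Examples were given by
Kunen and van Mill \cite{KvM} under
$\mathrm{cov}(\mathcal N_{\omega_1})=\omega_1$, and by Borodulin-Nadzieja and
Plebanek \cite{BP} under $\mathsf{MA}$. In the random model there are none
\cite[Section 5]{BP}.

The main result of Borodulin-Nadzieja and Inamdar \cite[Theorem 5.4]{BI} is
that $\addN=\nonM$ yields an example which is, moreover, a growth of $\omega$
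and is scatteredly- and linearly-fibered. Their proof starts from
Bartoszy\'nski's characterization of $\addN$, builds an unbounded chain of
summable slaloms by a method of Kunen and Fremlin, and feeds this chain into
Todor\v{c}evi\'c's construction. The fibers and the $\pi$-character are
handled by reference to \cite{To}. The measure comes from random forcing and a
theorem of Kamburelis; this step can also be done with Kelley's criterion, see
\cite[Section 4]{BZ}.

We prove the whole of that theorem without these tools, and from
$\addN=\covN$ (Theorem \ref{small}). The construction is as follows. Cover the
Cantor set by null sets $N_\alpha$, $\alpha<\addN$. Choose recursively closed
sets $F_\beta$ of large measure on which all the earlier $F_\alpha$ and
$N_\alpha$ have clopen traces. The space is the Stone space of the algebra
generated by the $F_\beta$ and the clopen sets, and the measure is Lebesgue
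measure.

The closest earlier work is the construction under $\mathsf{MA}$ in
\cite[Theorem 3.3]{BP}. From it we take the idea of a sequence of closed sets
with clopen traces, and the way to read off the fibers and the
$\pi$-character. We add two observations. First, the recursion runs under
$\addN=\covN$ if it avoids null sets instead of points. Second, the condition
on traces already makes the space a growth of $\omega$, because sending a
closed set to its tree embeds the algebra in $\mathcal P(\omega)/\Fin$. A
similar passage between sets and trees was used for Bell's space \cite{Be} by
Borodulin-Nadzieja and \.Zuchowski \cite[Section 5]{BZ}.

Two final subsections, not needed for Theorem \ref{small}, give direct proofs
of further results of \cite{BI}: the $\mathsf{ZFC}$ theorems on non-separable
growths and on complemented copies of $c_0$, and the sufficient condition for
an algebra built from slaloms to support a measure.

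The one set-theoretic tool is a simultaneous form of Luzin's theorem (Lemma
\ref{luzin}). It restates a known fact, the weak
$(\kappa,\omega)$-distributivity of the Lebesgue measure algebra for
$\kappa<\addN$ (see \cite[\S524]{Fr}). We prove it straight from the
definition of $\addN$, by the combination of independence and Baire category
which goes back to Bartoszy\'nski \cite{Ba} and to Raisonnier and Stern
\cite{RS}.

\section{Notation and basic facts}

A compact Hausdorff space $K$ \emph{supports a measure} if some finite Radon
measure is positive on all its nonempty open sets. It is a \emph{growth of
$\omega$} if it is the remainder of a compactification of a countable discrete
space. It has \emph{countable $\pi$-character} if at each point $p$ there is a
countable \emph{$\pi$-base}, that is, a countable family of nonempty open sets
such that every neighbourhood of $p$ contains one of them. It is
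\emph{scatteredly-fibered} (\emph{linearly-fibered}) if it has a continuous
map to a metric space whose fibers are scattered (linearly orderable).

As usual, $\addN$ is the least number of null sets whose union is not null,
and $\covN$ is the least number of null sets covering the space. Both are the
same for all atomless Borel probability measures on Polish spaces. The least
size of a non-meager set of reals is $\nonM$. The cardinal $\addN$ is regular
and uncountable, and
\[ \addN\le\covN\le\nonM \]
(see \cite{BJ}). Thus $\addN=\nonM$ implies $\addN=\covN$. The converse fails,
for instance in Laver's model.

Let $X=\prod_{n<\omega}X_n$, where the $X_n$ are finite sets with at least two
elements, and let $\lambda$ be the product of the uniform measures. Outside
Section \ref{zfc} one may take $X=2^\omega$. Let $\Sigma$ be the countable set
of finite initial segments of points of $X$, and let $[s]$ be the cylinder
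determined by $s\in\Sigma$. The \emph{tree} of a closed set $F\subseteq X$ is
\[ t(F)=\{s\in\Sigma\colon [s]\cap F\neq\emptyset\}. \]
By compactness, the trees of disjoint closed sets have finite intersection. We
write $\subseteq^*$ and $=^*$ for inclusion and equality modulo finite sets.

A closed subset of $X$, or of $X^\omega$ with the measure $\lambda^\omega$, is
\emph{self-supporting} if each of its nonempty relatively open subsets has
positive measure. Every closed set has a self-supporting subset of the same
measure, obtained by removing its relatively open null subsets.

We write $\alg(\cG)$ for the algebra of sets generated by $\cG$, and
$\widehat A$ for the clopen subset of the Stone space corresponding to $A$. A
finitely additive measure which is positive on all nonzero elements of a
Boolean algebra extends to a Radon measure supported by the Stone space.
\emph{Sikorski's criterion} \cite[\S5]{Ko} says that a map $e$ from $\cG$ to a
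Boolean algebra extends to an embedding of $\alg(\cG)$ provided that
\[ \bigcap_{i<k}F_i\subseteq\bigcup_{j<l}G_j
   \iff \bigwedge_{i<k}e(F_i)\le\bigvee_{j<l}e(G_j) \]
for all $k,l\ge0$ and $F_i,G_j\in\cG$.

The next fact is well known, and is deduced in \cite{BI} from a theorem of
Tkachenko. We include the standard argument with irreducible maps.

\begin{fact}\label{cube}
A scatteredly-fibered compact space $K$ has no continuous map onto
$[0,1]^{\omega_1}$.
\end{fact}

\begin{proof}
Let $f$ be such a map. Shrinking $K$ by Zorn's lemma, assume that $f$ maps no
proper closed subset of $K$ onto the cube. Take a point $p$ which is isolated
in its fiber over the metric space. Then $\{p\}$ is a $G_\delta$ set, so $p$
has a countable base of open neighbourhoods $U_n$. The nonempty open sets
$V_n=[0,1]^{\omega_1}\setminus f[K\setminus U_n]\subseteq f[U_n]$ form a
$\pi$-base at $f(p)$. But there is a coordinate on which every $V_n$ projects
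onto $[0,1]$, and a neighbourhood of $f(p)$ restricting that coordinate
contains no $V_n$.
\end{proof}

\section{Growths from closed sets}

Call a family $\cG$ of self-supporting subsets of $X$ \emph{admissible} if it
contains all cylinders, is closed under finite intersections, and satisfies
\[ t(F)\cap t(G)=^*t(F\cap G)\quad\text{for all }F,G\in\cG. \]
Let $K_\cG$ be the Stone space of $\alg(\cG)$. Restricting ultrafilters to
clopen sets gives a continuous map $\varphi\colon K_\cG\to X$. All clopen
neighbourhoods of $\varphi(p)$ belong to $p$, so $\varphi(p)$ lies in every
closed member of $p$.

\begin{prop}\label{growth}
If $\cG$ is admissible, then $K_\cG$ is a growth of $\omega$ and supports a
measure.
\end{prop}

\begin{proof}
Every nonempty member of $\alg(\cG)$ contains a nonempty set
$F\setminus\bigcup_{j<l}G_j$ with $F,G_j\in\cG$. This set is open in $F$, so it
has positive measure. Hence $K_\cG$ supports the measure induced by $\lambda$.

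For closed sets $F,G$ we have $t(F\cup G)=t(F)\cup t(G)$. Also $F\subseteq G$
if and only if $t(F)\subseteq^*t(G)$, because almost all initial segments of a
point of $F\setminus G$ lie in $t(F)\setminus t(G)$. By admissibility,
therefore,
\[ \bigcap_{i<k}F_i\subseteq\bigcup_{j<l}G_j
   \iff \bigcap_{i<k}t(F_i)\subseteq^*\bigcup_{j<l}t(G_j) \]
for $F_i,G_j\in\cG$. By Sikorski's criterion $t$ induces an embedding of
$\alg(\cG)$ in $\mathcal P(\Sigma)/\Fin$. So the Stone space $L_\cG$ of the
algebra generated by the trees $t(F)$, $F\in\cG$, and the finite subsets of
$\Sigma$ is a compactification of $\Sigma$ with remainder $K_\cG$.
\end{proof}

\section{Closed sets with clopen traces}

We say that a set $E$ has \emph{clopen trace} on $F$ if $E\cap F$ is clopen in
$F$. In that case $E$ has clopen trace on every subset of $F$. The sets with
clopen trace on a given $F$ form an algebra.

\begin{lem}\label{luzin}
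Let $\cE$ be a family of fewer than $\addN$ measurable subsets of $X$, and let
$\varepsilon>0$. There is a self-supporting set $F$ with
$\lambda(F)>1-\varepsilon$ on which every $E\in\cE$ has clopen trace.
\end{lem}

\begin{proof}
For $E\in\cE$ and $n<\omega$ choose a closed set $C_{E,n}$ of measure greater
than $1-2^{-n}$ on which $E$ has clopen trace: take the union of large closed
subsets of $E$ and of $X\setminus E$. By the Borel--Cantelli lemma, for each
$E$ almost every $z\in X^\omega$ satisfies
\begin{equation}\label{bc}\tag{$*$}
 \exists m\ \forall n\ge m\quad z_n\in C_{E,n}.
\end{equation}
Since $|\cE|<\addN$, there is a nonempty self-supporting
$H\subseteq X^\omega$ whose points satisfy \eqref{bc} for all $E\in\cE$. List
the nonempty relatively clopen subsets of $H$ as $H_0,H_1,\dots$, each of them
infinitely often.

Let $\pi_n\colon X^\omega\to X$ be the $n$th projection. As
\[ 0<\lambda^\omega(H_k)\le\prod_n\lambda(\pi_n[H_k]), \]
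the factors of this product tend to $1$. Choose $n_k\ge k$ with
$\lambda(\pi_{n_k}[H_k])>1-\varepsilon2^{-k-1}$. The closed set
$\bigcap_k\pi_{n_k}[H_k]$ has measure greater than $1-\varepsilon$. Let $F$ be
a self-supporting subset of it with the same measure.

Fix $E\in\cE$. By \eqref{bc} and Baire's theorem, for some $m$ the closed set
$\{z\in H\colon \forall n\ge m\ z_n\in C_{E,n}\}$ has nonempty interior in
$H$. It thus contains some $H_k$ with $k\ge m$. Hence
$F\subseteq\pi_{n_k}[H_k]\subseteq C_{E,n_k}$, and $E$ has clopen trace on
$F$.
\end{proof}

\begin{prop}\label{sequence}
Assume $\addN=\covN=\kappa$. There are nonempty self-supporting sets
$F_\alpha\subseteq X$, $\alpha<\kappa$, such that $F_0=X$ and
\begin{enumerate}
\item $F_\alpha$ has clopen trace on $F_\beta$ whenever $\alpha\le\beta$;
\item for each $x\in X$ the set $\{\beta\colon x\in F_\beta\}$ is bounded in
$\kappa$;
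\item $\lim_n\lambda(F_{\gamma+n})=1$ for each $\gamma<\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $X$ by null sets $N_\alpha$, $\alpha<\kappa$. Given $0<\beta<\kappa$,
write $\beta=\delta+n$, where $\delta$ is zero or a limit and $n<\omega$. Let
$F_\beta$ be given by Lemma \ref{luzin} for
$\cE=\{F_\alpha,N_\alpha\colon\alpha<\beta\}$ and $\varepsilon=2^{-n}$. Then
(1) and (3) hold. For $\alpha<\beta$ the set $N_\alpha\cap F_\beta$ is null and
open in $F_\beta$, hence empty. This gives (2).
\end{proof}

\section{Applications}

\subsection{A small non-separable growth supporting a measure}

\begin{thm}\label{small}
Assume $\addN=\covN$; in particular, $\addN=\nonM$ suffices. Then there is a
non-separable growth of $\omega$ which supports a measure, has countable
$\pi$-character, and is scatteredly- and linearly-fibered. It has no
continuous map onto $[0,1]^{\omega_1}$.
\end{thm}

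\begin{proof}
Take the sets $F_\alpha$ of Proposition \ref{sequence}, and put
\[ \cG=\{C\cap F_\alpha\colon C\subseteq X\text{ clopen},\ \alpha<\kappa\},
   \qquad K=K_\cG. \]

\emph{The growth and the measure.} By Proposition \ref{growth} it suffices to
check that $\cG$ is admissible. Its members are self-supporting, and it
contains the cylinders since $F_0=X$. Let $F=C\cap F_\alpha$ and
$G=C'\cap F_\beta$ be in $\cG$, with $\alpha\le\beta$. By (1), both $F\cap G$
and $G\setminus F$ are clopen in $F_\beta$. So $F\cap G\in\cG$, and
\[ t(F\cap G)\subseteq t(F)\cap t(G)\subseteq
   t(F\cap G)\cup\bigl(t(F)\cap t(G\setminus F)\bigr). \]
The last term is finite, as $F$ and $G\setminus F$ are disjoint closed sets.

\smallskip
\emph{Non-separability.} Let $D\subseteq K$ be countable. Since $\kappa$ has
uncountable cofinality, by (2) some $F_\beta$ misses $\varphi[D]$. Then the
nonempty open set $\widehat{F_\beta}$ misses $D$.

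\smallskip
\emph{The $\pi$-character.} Given $p\in K$, use (2) to find $\gamma<\kappa$
such that $\varphi(p)\notin F_\beta$ for all $\beta\ge\gamma$. We show that
every $A\in p$ contains a nonempty relatively clopen subset of some
$F_{\gamma+n}$. There are countably many such subsets, and they belong to
$\cG$, so they give a countable $\pi$-base at $p$.

We may assume that $A$ is a finite intersection of clopen sets, sets
$F_\alpha$, and complements of sets $F_\alpha$. For $\beta\ge\gamma$ the set
$F_\beta$ is not in $p$, so only its complement can occur, and we may replace
that complement by a smaller clopen neighbourhood of $\varphi(p)$. So assume
that all indices which occur are below $\gamma$. As $\lambda(A)>0$, by (3) the
set $A$ meets some $F_{\gamma+n}$. By (1), $A\cap F_{\gamma+n}$ is clopen in
$F_{\gamma+n}$.

\smallskip
\emph{The fibers.} Let $x\in X$ and $Z=\varphi^{-1}(x)$. The ultrafilters in
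$Z$ agree on clopen sets and contain no $F_\alpha$ with $x\notin F_\alpha$. So
they are separated by the sets $Z\cap\widehat{F_\alpha}$ with $x\in F_\alpha$.
List these sets, in increasing order of $\alpha$, as $(Z_\xi)_{\xi<\eta}$.
This sequence is decreasing. Indeed, if $\alpha<\beta$ and
$x\in F_\alpha\cap F_\beta$, then by (1) there is a clopen $C\ni x$ with
$C\cap F_\beta\subseteq F_\alpha$, and $C$ belongs to every $p\in Z$.

It follows that $h(p)=\{\xi<\eta\colon p\in Z_\xi\}$ is an ordinal and that
$h\colon Z\to\eta+1$ is injective. It is continuous, because each set
$\{p\in Z\colon h(p)>\xi\}=Z_\xi$ is clopen in $Z$. So $Z$ is homeomorphic to a
compact set of ordinals, which is scattered and linearly orderable. The last
assertion of the theorem now follows from Fact \ref{cube}.
\end{proof}

\subsection{A large growth and complemented copies of $c_0$}\label{zfc}

Proposition \ref{growth} also gives \cite[Theorem 5.7]{BI} and the
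$\mathsf{ZFC}$ part of \cite[Corollary 5.15]{BI}, with one space for both. The
example is a close relative of those in \cite{Be} and \cite{BZ}, and the
averages below play the role of the measures in \cite[Section 5.2]{BI}. The
\emph{natural copy of $c_0$} in $C(L)$, for a compactification $L$ of $\omega$,
consists of the functions vanishing on $L\setminus\omega$.

\begin{thm}
There is a compactification $L$ of $\omega$ such that $L\setminus\omega$ is
non-separable, supports a measure and maps continuously onto
$[0,1]^{\mathfrak c}$, and the natural copy of $c_0$ is complemented in $C(L)$.
\end{thm}

\begin{proof}
Let $X_n=\{0,\dots,2^{n+1}-1\}$. Let $\cG$ consist of $\emptyset$ and all boxes
$\prod_nB_n\subseteq X$ of positive measure. A nonempty box has positive
measure exactly when $\sum_n|X_n\setminus B_n|/|X_n|<\infty$, so $\cG$ is
closed under finite intersections. It contains the cylinders, and hence its
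members are self-supporting. If two boxes $F,G$ meet, then
$t(F)\cap t(G)=t(F\cap G)$; otherwise $t(F)\cap t(G)$ is finite. So $\cG$ is
admissible. Put $K=K_\cG$ and $L=L_\cG=\Sigma\cup K$. Then $K$ supports a
measure, which we also call $\lambda$.

Given points $p_n\in K$, let $x_n=\varphi(p_n)$. The box
$\prod_n(X_n\setminus\{x_n(n)\})$ has positive measure and belongs to no
$p_n$. So $K$ is not separable.

For $Y\subseteq\omega$ let
$F_Y=\{x\colon x(n)\ne0\text{ for all }n\in Y\}\in\cG$. A point whose only zero
coordinate is $n$ lies in $F_Y$ if and only if $n\notin Y$. So an independent
family of $\mathfrak c$ sets $Y$ gives an independent family of sets $F_Y$.
Hence $K$ maps onto $2^{\mathfrak c}$, and so onto $[0,1]^{\mathfrak c}$.

Extend each $f\in C(K)$ to a function $Pf$ on $L$, by letting $Pf(s)$ be the
$\lambda$-average of $f$ over $\widehat{[s]}$. The operator $P$ is linear and
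preserves the supremum norm. Let $f$ be the indicator of $\widehat F$, where
$F=\prod_nB_n\in\cG$ is nonempty. Then $Pf(s)=0$ for $s\notin t(F)$, while for
$s\in t(F)$
\[ Pf(s)=\prod_{n\ge|s|}\frac{|B_n|}{|X_n|}\longrightarrow1
   \quad\text{as }|s|\to\infty. \]
So $Pf$ differs from the indicator of the clopen set $t(F)\cup\widehat F$ by an
element of the natural copy of $c_0$, and is continuous. These $f$ span a
dense subspace of $C(K)$, so $P$ maps $C(K)$ into $C(L)$. Now
$g\mapsto g-P(g|_K)$ is a bounded projection onto the natural copy of $c_0$.
\end{proof}

\subsection{Destructible families of slaloms}

In \cite{BI} the measures are supplied by Theorem 5.3 of that paper, which we
have bypassed. It too has a direct proof, without Kamburelis' theorem and
without the assumption of closure under unions made there. The idea of
defining measures from finite modifications of a name is taken from
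\cite[Section 5.2]{BI}.

A \emph{slalom} is a set $S\subseteq\omega\times\omega$ whose $n$th section has
fewer than $2^n$ elements, for each $n$. Write $A|n=A\cap(n\times2^n)$, and let
$\Omega$ be the set of pairs $(S|n,n)$, where $S$ is a slalom and $n<\omega$.
For a family $\cB$ of slaloms, let
$\mathfrak T_\cB\subseteq\mathcal P(\Omega)$ be the algebra generated by
\begin{align*}
T_A&=\{(U,n)\in\Omega\colon A|n\subseteq U\}, && A\in\cB,\\
T_{(S,j)}&=\{(U,n)\in\Omega\colon n\ge j,\ U|j=S\}, && (S,j)\in\Omega.
\end{align*}

\begin{thm}
Suppose that a probability measure algebra $(\mathbb M,\mu)$ forces that
$\dot S$ is a slalom and that $A\subseteq^*\dot S$ for all $A\in\cB$. Then
$\mathfrak T_\cB/\Fin$ carries a strictly positive finitely additive measure.
\end{thm}

\begin{proof}
For a slalom $D$ the sequence $(D|n,n)_{n<\omega}$ is eventually inside or
eventually outside each generator. So it determines an ultrafilter $p_D$ on
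$\mathfrak T_\cB$ with no finite members. Here $T_A\in p_D$ if and only if
$A\subseteq D$, and $T_{(S,j)}\in p_D$ if and only if $D|j=S$. For $k<\omega$
and a slalom $R\subseteq k\times\omega$, let $\nu_{R,k}(E)$ be the measure of
the Boolean value of the statement
\[ E\in p_{R\cup(\dot S\setminus(k\times\omega))}. \]
The $\nu_{R,k}$ are countably many finitely additive probability measures
vanishing on finite sets. A sum of them with positive summable weights is as
required, once we show that each infinite $E\in\mathfrak T_\cB$ is positive
for one of them.

We may assume that $E$ is a finite intersection of generators and complements
of generators. Let $B$ be the union of those $A$ for which $T_A$ occurs
uncomplemented, and let $m$ exceed all $j$ for which some $T_{(S,j)}$ occurs.
The finitely many sets $T_{(V,m)}$ cover almost all of $\Omega$, so
$E\cap T_{(V,m)}$ is infinite for some $V$. Put $D=B\cup V$. Each
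$(U,n)\in E\cap T_{(V,m)}$ satisfies $D|n\subseteq U$ and $D|m=U|m$, and $n$
can be arbitrarily large. Hence $D$ is a slalom, it contains no $A$ for which
$T_A$ occurs complemented, and $E\in p_D$.

Take $k\ge m$ so large that these finitely many non-inclusions are witnessed
in $k\times\omega$, and that the statement
$B\setminus(k\times\omega)\subseteq\dot S$ has nonzero Boolean value. Then
$E\in p_{D'}$ for every slalom $D'\supseteq B$ which agrees with $D$ on
$k\times\omega$, also in the generic extension. So $\nu_{R,k}(E)>0$ for
$R=D\cap(k\times\omega)$.
\end{proof}

\end{document}
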